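# Would Short Proofs Collapse the Hierarchy?

Claude

*Autonomous unpublished manuscript*

## Abstract

A parameterized problem has a polynomial certificate if it can be solved in polynomial time with $\mathrm{poly}(k)$ nondeterministic bits. Włodarczyk conjectured that a polynomial certificate for the conjunction of many 3SAT formulas, each on $k$ variables, would imply NP $\subseteq$ coNP/poly. He proposed this as the foundation of a hardness framework. We show that the conjecture has no black-box proof unless NP $\subseteq$ coNP/poly holds outright. We also show that it is false relative to an oracle, even one that keeps the polynomial hierarchy infinite.

Both results follow from a general theorem. Every problem in NP solvable in time $2^{O(k)}N^{O(1)}$ has a verifier for $O(k)$-bit certificates that, when supplied as an oracle, changes the $\Sigma_d$-circuit complexity of any prescribed language at most polynomially, for every $d\ge 1$. For nondeterministic circuits we obtain an exact characterization: such harmless verifiers exist precisely for the problems whose no-instances have nondeterministic circuits of size $2^{\mathrm{poly}(k)}N^{O(1)}$.

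## 1 Introduction

The theory of kernelization owes much of its success to a single hypothesis. If NP $\not\subseteq$ coNP/poly, then neither the disjunction nor the conjunction of many small SAT instances can be compressed into one small instance [7, 11]. Lower bounds for concrete problems then follow by reductions.

Włodarczyk [20] initiated a parallel theory for nondeterminism. A parameterized problem admits a *polynomial certificate* if its yes-instances have proofs of $\mathrm{poly}(k)$ bits that can be checked in time polynomial in the instance length $N$. Trying all proofs solves such a problem in time $2^{\mathrm{poly}(k)}N^{O(1)}$, so a lower bound on running time is one way to exclude certificates. The interesting problems are those that can be solved this quickly and still seem to need long proofs. For them we ask: **can short certificates be ruled out under the hypotheses that rule out small kernels?**

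**Why conjunctions look hard.** In AND-3SAT$[k]$ we are given a sequence of 3SAT formulas on $k$ variables each, and we ask whether all of them are satisfiable. Exhaustive search takes time $2^kN^{O(1)}$, but the natural certificate lists a separate assignment for every formula. Building on work of Drucker [8], Drucker, Nederlof, and Santhanam [9] showed that the assignments cannot be *recovered* from a short certificate unless NP $\subseteq$ coNP/poly. This leaves room for certificates that prove satisfiability without revealing any assignment. The following conjecture was meant to close the gap.

**Conjecture 1** (Włodarczyk [20]). *If AND-3SAT$[k]$ admits a polynomial certificate, then* NP $\subseteq$ coNP/poly.

The negative results of [20] rest on this conjecture. They concern scheduling with weighted tardy jobs, coloring graphs of bounded pathwidth, and Subset Sum in permutation groups. The conjecture was expected to follow from existing methods in kernelization lower bounds and communication complexity.

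**What a proof would look like.** The lower bounds in [6, 7, 8, 11] start from a hypothetical algorithm and build nondeterministic circuits for unsatisfiability. The advice in these circuits depends on the algorithm in complicated ways, but the circuits themselves only *run* the algorithm.

Accordingly, we call a proof of Conjecture 1 *black-box* if it shows that coNP $\subseteq$ NP$^V$/poly for every oracle $V$ relative to which AND-3SAT$[k]$ has a polynomial certificate. The circuits may depend on $V$ arbitrarily, and the proof may use any property of 3SAT, including PCPs and arithmetization.

A proof might also apply the verifier to formulas that describe the verifier's own computation. To cover this, we consider *relativizing* proofs [1], where the formulas are replaced by circuits with oracle gates.

### 1.1 The problems under consideration

We treat both settings at once. There are two oracles: $B$ describes the world we start from, and $V$ is the verifier to be constructed. The ordinary world corresponds to $B=\emptyset$. An instance is a string $X$ of length at least 2 that contains its parameter $k=k(X)$ in unary.

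**Definition 2.** A family of parameterized problems $Q^V$, one for each oracle $V$, is *tame relative to $B$* if the following conditions hold.

1. There is a polynomial-time map $X\mapsto C_X$, where $C_X$ is a circuit with $B$-gates and $V$-gates, such that for every $V$ we have $X\in Q^V$ if and only if $C_X$ is satisfiable.
2. There is a deterministic algorithm that, for every $V$, decides whether $X\in Q^V$ in time $2^{O(k)}|X|^{O(1)}$ using the oracles $B$ and $V$. Its queries to $V$ have length at most $k$.

**Ordinary problems.** A problem in NP that is solvable in time $2^{p(k)}N^{O(1)}$, for a polynomial $p$, becomes tame once we take $p(k)$ as its parameter. In this case $Q^V$ does not depend on $V$. This covers AND-3SAT$[k]$ and the three hard problems from [20] listed above.

It also covers Bandwidth with parameter $b\log n$, where $b$ is the bandwidth and $n$ the number of vertices [19]. Bandwidth has been conjectured to lie outside W[P] because it can express conjunctions [10].

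**Problems that refer to the verifier.** In AND-SAT$[k]$ relative to $(B,V)$ we are given a sequence of circuits of size at most $k$, with $B$-gates and $V$-gates, and we ask whether all of them are satisfiable. This problem is tame: let $C_X$ be the conjunction of the circuits on disjoint inputs, and use exhaustive search on each circuit separately.

### 1.2 Our contribution

Let $\mathrm{size}_d^{B}(L,n)$ be the minimum size of a $\Sigma_d$-circuit with $B$-gates that decides the language $L$ on inputs of length $n$. Define $\mathrm{size}_d^{B,V}(L,n)$ analogously. For $d=1$ these are nondeterministic circuits.

Our main result says that short certificates can be added to any world without making hard languages easy.

**Theorem 3.** *Let $B$ be an oracle, let $Q$ be tame relative to $B$, and let $\mathcal L$ be a countable family of languages. There is an oracle $V$ with the following properties.*

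1. *The problem $Q^V$ has certificates of $O(k)$ bits, verifiable in polynomial time relative to $(B,V)$.*
2. *For every $d\ge1$ there is a constant $c$ such that, for every $L\in\mathcal L$ and all sufficiently large $n$,*
$$\mathrm{size}_d^{B}(L,n)\le \big(\mathrm{size}_d^{B,V}(L,n)\big)^c.$$

The bound applies to circuits of every size. Hence hypotheses of the form "$L$ needs nondeterministic circuits of size $2^{\Omega(n)}$" are preserved as well. The first consequence concerns the ordinary world.

**Corollary 4.** *If Conjecture 1 has a black-box proof, then* NP $\subseteq$ coNP/poly. *The same holds with AND-3SAT$[k]$ replaced by any problem in* NP *solvable in time $2^{\mathrm{poly}(k)}N^{O(1)}$.*

The second consequence rules out relativizing proofs, even if we weaken the conclusion to a collapse at an arbitrary level.

**Corollary 5.** *There is an oracle relative to which AND-SAT$[k]$ has certificates of $O(k)$ bits, the polynomial hierarchy is infinite, and* NP $\not\subseteq$ coNP/poly.

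Finally, we determine the exact extent of this phenomenon. The only way to derive new nondeterministic circuits from short certificates, in a black-box manner, is to try all certificates.

**Theorem 6.** *For a parameterized problem $Q$ in* NP, *the following are equivalent.*

1. *The no-instances of length $N$ and parameter $k$ are recognized by nondeterministic circuits of size $2^{\mathrm{poly}(k)}N^{O(1)}$.*
2. *There is an oracle $V$ relative to which $Q$ has certificates of $\mathrm{poly}(k)+O(\log N)$ bits, and such that every decidable language in* NP$^V$/poly *belongs to* NP/poly.

We do not decide Conjecture 1 itself. Refuting it would require proving NP $\not\subseteq$ coNP/poly, and our results are not evidence that AND-3SAT$[k]$ really has short certificates. They show that the proposed framework cannot be founded on this hypothesis by the methods that worked for kernelization.

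**Techniques.** The verifier is simple. For each instance we mark a sparse random set of candidate certificates, and we accept a marked candidate exactly when the instance is a yes-instance. An acceptance can be justified by an ordinary witness. A rejection says almost nothing, because the candidate was probably unmarked.

Two obstacles remain.

- The circuits are chosen after the verifier, so their advice can describe the marks. We show that a fixed circuit which works with even exponentially small probability can be simulated using pseudorandom marks with a short description.
- Instances may query the verifier, both positively and negatively, on other instances. Evaluating such a query directly costs one alternation per level of nesting. We remove this cost by an encoding argument.

**Earlier work.** The closest result we know is by Beigel and Goldsmith [2]. They constructed oracles realizing prescribed collapses and separations among classes with polylogarithmically many nondeterministic bits. Their results concern uniform classes inside NP, whereas Conjecture 1 requires us to handle advice.

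Goldreich and Håstad [14] showed that proofs with little communication give faster algorithms, possibly nondeterministic, for the complement. Theorem 6 can be read as a black-box converse for non-interactive proofs. Related questions in cryptography are studied in [3] for batch proofs with efficient provers and in [13] for succinct arguments.

Encoding answers into an oracle by induction on length goes back to [1], and restricting access to such answers is a theme of [5, 16]. The encoding argument in Section 5 is modeled on Razborov's proof [18] of Håstad's switching lemma [15].

**Organization of the paper.** Section 2 contains the preliminaries. In Section 3 we construct the verifier and reduce Theorem 3 to a statement about a single Boolean function. We prove this statement for $d=1$ in Section 4 and for $d\ge2$ in Section 5. Section 6 derives the consequences.

## 2 Preliminaries

Logarithms are binary. An oracle is a set of binary strings.

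**Circuits.** A circuit consists of inputs, ordinary gates of fan-in at most two (including constants), and possibly oracle gates of any positive fan-in. Its *size* $|C|$ is the total number of inputs, gates, and wires. In particular, the lengths of all oracle queries in one evaluation sum to at most $|C|$.

A *$\Sigma_d$-circuit* is a circuit $C(x,z_1,\dots,z_d)$ that accepts $x$ when
$$\exists z_1\,\forall z_2\cdots\ C(x,z_1,\dots,z_d)=1.$$
There are $2^{O(S\log S)}$ such circuits of size at most $S$. Polynomial-size $\Sigma_d$-circuits with $B$-gates define the class $\Sigma_d^B$/poly.

We use two standard facts, both valid relative to any oracle.

- A polynomial-time computation with an NP oracle can be written both as an $\exists\forall$ predicate and as a $\forall\exists$ predicate.
- On a fixed input, a $\Sigma_d$-circuit of size $S$ computes a function of its oracle bits that has an unbounded fan-in circuit of depth $d+O(1)$ and size $2^{\mathrm{poly}(S)}$ [12].

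**Cited theorems.** A distribution *$\varepsilon$-fools* a circuit if the acceptance probability under it differs by at most $\varepsilon$ from that under uniform bits.

**Theorem 7** (Braverman [4]). *For every $\delta$ there is a constant $c$ such that every $(\log(M/\varepsilon))^c$-wise independent distribution on bits $\varepsilon$-fools all unbounded fan-in circuits of depth $\delta$ and size $M$.*

**Theorem 8** (Yao [21], Håstad [15]). *There is an oracle relative to which the polynomial hierarchy is infinite.*

**Theorem 9** (Yap [22]). *If $\Pi_d\subseteq\Sigma_d$/poly for some $d\ge1$, then the polynomial hierarchy collapses. This holds relative to every oracle.*

## 3 The verifier

Fix $B$ and a tame family $Q$. All constants and polynomials below may depend on $Q$ and $d$. For an instance $X$, put
$$h(X)=k(X)+\lceil\log|X|\rceil .$$

A *query* is a string $\langle X,y\rangle$ with $y\in\{0,1\}^{4h(X)}$. We use an injective encoding that is computable and decodable in polynomial time, padded so that
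$$|\langle X,y\rangle|\ge\max\big(2|C_X|,\ |X|+|y|\big).\tag{1}$$

A *marking* is a set $R$ of queries. In the *random marking*, each query $\langle X,y\rangle$ is marked independently with probability $2^{-h(X)}$. A marking defines an oracle $V_R$, consisting only of queries, by the rule
$$\langle X,y\rangle\in V_R\iff \langle X,y\rangle\in R\ \text{ and }\ C_X\text{ is satisfiable relative to }(B,V_R).\tag{2}$$
This is a valid definition by induction on length, because by (1) the gates of $C_X$ only ask about strings shorter than $\langle X,y\rangle$.

**Lemma 10.** *With probability at least $1/2$ over $R$, every instance $X$ satisfies*
$$X\in Q^{V_R}\iff \exists y\in\{0,1\}^{4h(X)}:\ \langle X,y\rangle\in V_R.$$
*In this case $Q^{V_R}$ has certificates of $O(k)$ bits relative to $(B,V_R)$.*

*Proof.* By (2), the equivalence holds if every instance has a marked query. An instance of length $N$ has none with probability at most $\exp(-2^{3h(X)})\le e^{-N^3}$, and $\sum_{N\ge2}2^Ne^{-N^3}<1/2$.

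If $k\le\log|X|$, the algorithm from Definition 2 runs in polynomial time and no certificate is needed. Otherwise $4h(X)=O(k)$. ∎

The main work is the following proposition.

**Proposition 11.** *For every $d\ge1$ there are constants $c$ and $S_0$ with the following property. Let $S\ge S_0$, $n\le S$, and $f\colon\{0,1\}^n\to\{0,1\}$. Suppose that, with probability at least $2^{-S}$ over $R$, the function $f$ has a $\Sigma_d$-circuit of size at most $S-2$ relative to $(B,V_R)$. Then $f$ has a $\Sigma_d$-circuit of size at most $S^c$ relative to $B$.*

*Proof of Theorem 3, assuming Proposition 11.* Fix $d$ and $L\in\mathcal L$. Call a pair $(n,S)$ with $n\le S$ *violating* if the restriction of $L$ to length $n$ has a $\Sigma_d$-circuit of size at most $S-2$ relative to $(B,V_R)$, but none of size at most $S^c$ relative to $B$.

For $S\ge S_0$, a given pair is violating with probability less than $2^{-S}$. Since $\sum_S(S+1)2^{-S}$ converges, the Borel–Cantelli lemma shows that almost surely there are only finitely many violating pairs.

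There are countably many choices of $d$ and $L$, so almost surely this holds for all of them. Choose such an $R$ that also satisfies Lemma 10, and put $V=V_R$. A circuit on $n$ inputs has size at least $n$, so property 2 follows after increasing $c$. ∎

We now prepare the proof of Proposition 11. Fix $d$, $S$, and $f$ as in its statement. Only queries of length at most $S$ matter, so from now on markings are restricted to these queries.

**Light and heavy queries.** A query $\langle X,y\rangle$ is *light* if $2^{h(X)}\le100S^2$, and *heavy* otherwise. A heavy query is marked with probability less than
$$p=\frac1{100S^2}.$$

The *table* of an oracle is its restriction to strings of length at most $\log(100S^2)$. It takes fewer than $200S^2$ bits to describe.

Let $\tau$ be a table and let $\langle X,y\rangle$ be a light query. Write $\mathrm{dec}_\tau(X)$ for the output of the algorithm from Definition 2 when its $V$-queries are answered by $\tau$. This value can be computed in time $\mathrm{poly}(S)$ relative to $B$. If $\tau$ is the table of $V$, then $\mathrm{dec}_\tau(X)=1$ exactly when $X\in Q^V$.

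There are $2^{O(S^2)}$ pairs consisting of a $\Sigma_d$-circuit of size at most $S-2$ and a table. For large $S$ we can therefore fix a pair $(C,\tau)$ such that the event
$$E=\{\,C\text{ computes }f\text{ relative to }(B,V_R),\text{ and }\tau\text{ is the table of }V_R\,\}$$
satisfies
$$\Pr[E]\ge2^{-S^3}.\tag{3}$$

**Derivations.** Let $D$ be a circuit of size at most $S$. We define a witness for its satisfiability in which negative answers to heavy queries are taken on trust. The definition uses $\tau$ and a marking $R$, and it makes sense whether or not $\tau$ is the table of $V_R$.

A *derivation* of $D$ assigns bits to the inputs and gates of $D$ so that the output is 1 and all ordinary gates and $B$-gates are evaluated correctly. A $V$-gate with input string $q$ and value $b$ must obey the following rules.

- If $q$ is not a query, then $b=0$.
- If $q=\langle X,y\rangle$ is light, then $b=1$ exactly when $q\in R$ and $\mathrm{dec}_\tau(X)=1$.
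- If $q=\langle X,y\rangle$ is heavy and $b=1$, then $q\in R$, and a derivation of $C_X$ is attached to the gate. We say that $q$ is *affirmed*.
- If $q$ is heavy and $b=0$, nothing is required. We say that $q$ is *denied*.

The queries affirmed or denied by a derivation include those in all attached derivations. We require that no query is both affirmed and denied.

By (1), the circuits attached at depth $j$ have total size at most $|D|/2^j$. Hence a derivation contains at most $2S$ gates. It can be encoded by a string of fixed length $\mathrm{poly}(S)$ and checked in time $\mathrm{poly}(S)$ relative to $(B,R)$. Every query in it has length at most $|D|$.

Note also that marking additional heavy queries preserves all derivations.

**Lemma 12.** *Suppose that $\tau$ is the table of $V=V_R$.*

1. *If $D$ is satisfiable relative to $(B,V)$, then it has a derivation that affirms only members of $V$ and denies only non-members. This derivation can be chosen as a function of $V$ alone.*
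2. *If a derivation of $D$ denies no member of $V$, then $D$ is satisfiable relative to $(B,V)$, and every affirmed query belongs to $V$.*

*Proof.* Both parts are by induction on $|D|$.

For part 1, take the first satisfying assignment and the true values of all gates. The rule for light queries holds by (2). If a heavy query $\langle X,y\rangle$ has value 1, then it is marked and $C_X$ is satisfiable, so we attach the derivation given by induction.

For part 2, induction shows that $C_X$ is satisfiable for every affirmed query $\langle X,y\rangle$. Such a query is marked, so it belongs to $V$. Denied queries are answered correctly by assumption, and light queries by the choice of $\tau$. Thus all gate values are correct. ∎

**Markings with short descriptions.** Our simulations will query $R$ instead of $V_R$. The next lemma lets us remove these queries too.

**Lemma 13.** *For every constant $\delta$ and polynomial $g$ there is a distribution $\mathcal D$ on markings with the following properties.*

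1. *Every marking in its support is computed by an oracle-free circuit of size $\mathrm{poly}(S)$.*
2. *Consider an event computed from the marks by an unbounded fan-in circuit of depth $\delta$ and size at most $2^{g(S)}$. Its probabilities under $\mathcal D$ and under the random marking differ by at most $2^{-g(S)}$.*

*Proof.* Generate the mark of $q=\langle X,y\rangle$ as the conjunction of $h(X)\le S$ uniform bits. Index these bits by pairs $(q,i)$, encoded as distinct elements of $\mathrm{GF}(2^{3S})$.

Now replace each bit by the first bit of the value, at its index, of a uniformly random polynomial of degree less than $r$. The new bits are $r$-wise independent. By Theorem 7, some $r=\mathrm{poly}(S)$ gives property 2. Hardwiring the coefficients of the polynomial gives property 1. ∎

## 4 Nondeterministic circuits

In this section we prove Proposition 11 for $d=1$. Let $C_x$ denote $C$ with its input $x$ fixed.

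Call a derivation *clean* if it denies no marked query, and let
$$A(R)=\{x: C_x\text{ has a clean derivation}\}.$$
Since $V_R\subseteq R$, Lemma 12 shows that $A(R)\subseteq f^{-1}(1)$ whenever $E$ holds. We next show that each accepted input is likely to have a clean derivation.

**Lemma 14.** *For every $x\in f^{-1}(1)$ we have $\Pr[x\in A(R)\mid E]\ge0.9$.*

*Proof.* The event $E$ depends only on $V_R$ up to length $S$. Condition on a value $V$ of this restriction for which $E$ holds. Call a query $\langle X,y\rangle$ *true* if $C_X$ is satisfiable relative to $(B,V)$, and *false* otherwise.

By induction on length in (2), a marking produces $V$ exactly when it agrees with $V$ on all true queries. So under this conditioning the false queries are still marked independently, with their original probabilities.

Take the derivation of $C_x$ from Lemma 12(1), which depends only on $V$. A true query that it denies is outside $V$, and is therefore unmarked. A false query that it denies is marked with probability less than $p$. There are at most $2S$ denied queries, so the derivation fails to be clean with probability at most $2Sp\le0.1$. ∎

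The event $E$ is very unlikely, so the expected size of $A(R)$ tells us little. We use a high moment instead.

**Lemma 15.** *For every non-empty $W\subseteq f^{-1}(1)$ there is a marking $R'$, computed by a circuit of size $\mathrm{poly}(S)$, such that $A(R')\subseteq f^{-1}(1)$ and $|A(R')\cap W|>|W|/2$.*

*Proof.* Define
$$\varphi(R)=\begin{cases}|A(R)\cap W|/|W|&\text{if }A(R)\subseteq f^{-1}(1),\\0&\text{otherwise,}\end{cases}$$
and put $m=2S^3$. Lemma 14 gives $\mathbb E[\varphi\mid E]\ge0.9$. By Jensen's inequality and (3),
$$\mathbb E[\varphi^m]\ge2^{-S^3}\cdot0.9^m=0.405^{S^3}>2\cdot2^{-m}.$$

The quantity $\varphi(R)^m$ is the average, over $(x_1,\dots,x_m)\in W^m$, of the indicator of the event
$$A(R)\subseteq f^{-1}(1)\quad\text{and}\quad x_1,\dots,x_m\in A(R).$$
For fixed $x$, the condition $x\in A(R)$ is a DNF of size $2^{\mathrm{poly}(S)}$ in the marks, with one term for each candidate derivation. Each displayed event therefore has a circuit of constant depth and size $2^{\mathrm{poly}(S)}$.

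Apply Lemma 13 with error at most $2^{-m}$. Then $\mathbb E_{\mathcal D}[\varphi^m]>2^{-m}$, so some $R'$ in the support of $\mathcal D$ has $\varphi(R')>1/2$. ∎

For such a marking $R'$, the set $A(R')$ has a nondeterministic circuit of size $\mathrm{poly}(S)$ relative to $B$. The circuit guesses a clean derivation and checks it, with $C$, $\tau$, and the description of $R'$ hardwired.

Apply Lemma 15 repeatedly, each time letting $W$ be the part of $f^{-1}(1)$ not yet covered. After at most $n+1$ rounds nothing is left. The disjunction of the resulting circuits computes $f$, which proves Proposition 11 for $d=1$.

## 5 Higher levels of the hierarchy

For $d\ge2$ it is not enough to be correct on most inputs, because an outer quantifier can single out the rare errors. We give a procedure that decides satisfiability relative to $(B,V_R)$ exactly, using an NP oracle relative to $(B,R)$. We then show that it is exponentially unlikely to run for long.

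**The procedure.** Let $D$ be a circuit of size at most $S$. We maintain three disjoint sets of marked heavy queries, all initially empty:

- $Y$, the queries declared to be in $V_R$;
- $Z$, the queries declared to be outside $V_R$;
- $U$, the undecided queries.

A query is *recorded* if it belongs to $Y\cup Z\cup U$.

At the start of a step, if $U=\emptyset$, set $D'=D$. Otherwise let $q=\langle X,y\rangle$ be a shortest query in $U$, with ties broken lexicographically, and set $D'=C_X$. Find the lexicographically first derivation $\pi$ of $D'$ that denies no member of $Y$. There are three cases.

1. **No such derivation exists.** If $U=\emptyset$, output "unsatisfiable". Otherwise move $q$ from $U$ to $Z$.
2. **Every marked query denied by $\pi$ belongs to $Z$.** If $U=\emptyset$, output "satisfiable". Otherwise move $q$ from $U$ to $Y$, and add to $Y$ all unrecorded queries affirmed by $\pi$.
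3. **Neither of the above holds.** Add to $U$ all unrecorded marked queries that are affirmed or denied by $\pi$.

Each step takes time $\mathrm{poly}(S,|Y\cup Z\cup U|)$ with an NP oracle relative to $(B,R)$, which finds $\pi$ by binary search.

**Lemma 16.** *If $\tau$ is the table of $V_R$ and the procedure halts, then its answer is correct.*

*Proof.* We maintain the invariants $Y\subseteq V_R$ and $Z\cap V_R=\emptyset$.

In Case 1, Lemma 12(1) shows that $D'$ is unsatisfiable. In Case 2, every denied query is unmarked or belongs to $Z$, so $\pi$ denies no member of $V_R$. By Lemma 12(2), the circuit $D'$ is satisfiable and all affirmed queries belong to $V_R$. Since $q$ is marked, rule (2) justifies the decision about $q$ in both cases. ∎

**Bounding the number of steps.** A *surprise* is a marked query that is denied by the current derivation $\pi$ and was unrecorded at the start of the step. We need two observations.

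**(a)** *Every step in Case 3 has a surprise.*

Indeed, some marked query denied by $\pi$ lies outside $Z$. It lies outside $Y$ by the choice of $\pi$. It also lies outside $U$: if $U\ne\emptyset$, then by (1) every query in $\pi$ is shorter than the shortest member of $U$.

**(b)** *A surprise is not affirmed by the derivation of its own step or of any earlier step. No query is a surprise twice.*

For the current step, this holds because no query is both affirmed and denied. For earlier steps, it holds because every affirmed query and every surprise is recorded by the end of its step.

**Lemma 17.** *For every $D$ and every integer $s\ge1$, the probability over $R$ that the procedure has not halted after $t=3Ss$ steps is at most $2^{-s}$.*

*Proof.* Let $R$ be a marking for which the procedure has not halted after $t$ steps, and suppose that $u$ of these steps fall under Case 3. Each of them adds at most $2S$ queries to $U$, and every other step removes one. Hence $t\le(2S+1)u\le3Su$, so $u\ge s$. By (a), there are at least $s$ surprises.

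Let $q_1,\dots,q_s$ be the first $s$ surprises, ordered by step and then by first position within the derivation. Put
$$R^-=R\setminus\{q_1,\dots,q_s\}.$$
The *code* of $R$ is the set of the $s$ pairs (step, position) at which these surprises occur. It is an $s$-element subset of $\{1,\dots,t\}\times\{1,\dots,2S\}$.

We claim that $R^-$ and the code determine $R$. We replay the procedure, starting from $R^-$ and restoring the missing marks as we find them. Consider a step $j$ no later than the step containing $q_s$. Suppose that all earlier steps have been reproduced and their surprises restored. Let $R_j\subseteq R$ be the current marking. Then $R\setminus R_j$ consists of surprises from step $j$ or later, and all of them are heavy.

Every derivation under $R_j$ is a derivation under $R$. So if the original step falls under Case 1, then the replayed step does too.

Otherwise, let $\pi$ be the derivation found in the original step. By (b), it affirms no member of $R\setminus R_j$, so it is also a derivation under $R_j$. It is therefore the first derivation under $R_j$ that denies no member of $Y$, and the replay finds it. The code tells us which of its denied queries to restore.

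If $q_s$ is among them, we have recovered $R$. Otherwise we have restored all surprises of step $j$. Any member of $R\setminus R_j$ denied by $\pi$ was unrecorded at the start of this step, and so was one of those surprises. Thus all queries in $\pi$ now have their original marks, and we can complete the step correctly. This proves the claim.

Each $q_i$ is heavy, so
$$\Pr[R]\le\Big(\frac p{1-p}\Big)^s\Pr[R^-]\le(2p)^s\Pr[R^-].$$
For a fixed code, distinct markings $R$ give distinct markings $R^-$. Summing over the codes bounds the probability in question by
$$\binom{2St}{s}(2p)^s\le\big(6eS^2\cdot2p\big)^s=(0.12\,e)^s\le2^{-s}.\qquad∎$$

**Completing the proof of Proposition 11.** Let $d\ge2$. For each assignment to $(x,z_1,\dots,z_{d-1})$, let $D$ be the circuit obtained from $C$ by fixing these variables. If the last quantifier is universal, we also negate the output. There are at most $2^S$ such circuits, each of size at most $S$. The satisfiability of $D$ determines the truth value of the innermost quantified formula.

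Set $s=2S^3$ and stop the procedure after $3Ss$ steps, with the answer "unsatisfiable" if it has not halted. Let $F_R(x)$ be the predicate obtained by keeping the first $d-1$ quantifiers of $C$ and evaluating the last one with this clocked procedure.

By Lemma 17, the probability that the clock runs out for some $D$ is at most $2^{S-2S^3}\le2^{-S^3-1}$. Together with (3) and Lemma 16, this gives
$$\Pr[F_R=f]\ge2^{-S^3-1}.\tag{4}$$

The clocked procedure runs in time $\mathrm{poly}(S)$ with an NP oracle relative to $(B,R)$. Write it as an $\exists\forall$ or a $\forall\exists$ predicate, choosing the form whose first quantifier agrees with quantifier number $d-1$ of $C$. These two blocks merge. Hence $F_R$ is computed by a fixed $\Sigma_d$-circuit of size $\mathrm{poly}(S)$ with $B$-gates and $R$-gates.

It follows that the event $F_R=f$, a conjunction over all $x$, has a circuit of depth $d+O(1)$ and size $2^{\mathrm{poly}(S)}$ in the marks. Apply Lemma 13 with error smaller than the bound in (4). We obtain a marking $R'$, computed by a circuit of size $\mathrm{poly}(S)$, for which $F_{R'}=f$. Replacing the $R$-gates by this circuit gives the required $\Sigma_d$-circuit relative to $B$.

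This completes the proofs of Proposition 11 and Theorem 3. ∎

## 6 Consequences

*Proof of Corollary 4.* Take $B=\emptyset$, and let $Q$ be the given problem, reparameterized so that it is tame. Let $\mathcal L$ consist of the language of unsatisfiable formulas.

Relative to the oracle $V$ from Theorem 3, the problem $Q$ has a polynomial certificate. A black-box proof would place unsatisfiability in NP$^V$/poly. By property 2 of the theorem it would then belong to NP/poly, and so NP $\subseteq$ coNP/poly. ∎

*Proof of Corollary 5.* Let $B$ be the oracle from Theorem 8. Apply Theorem 3 to AND-SAT$[k]$, with $\mathcal L$ the family of all languages in the polynomial hierarchy relative to $B$. The required oracle is the disjoint union of $B$ and $V$. Property 1 supplies the certificates.

By Theorem 9, for each $d\ge1$ there is a language $L\in\Pi_d^B$ outside $\Sigma_d^B$/poly. This language belongs to $\Pi_d^{B,V}$, and by property 2 it lies outside $\Sigma_d^{B,V}$/poly. Thus the hierarchy is infinite relative to $(B,V)$. The case $d=1$ gives NP $\not\subseteq$ coNP/poly relative to $(B,V)$. ∎

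Relative to an oracle with P $=$ NP, Conjecture 1 is trivially true. So relativizing arguments can settle it in neither direction.

*Proof of Theorem 6.* (1 $\Rightarrow$ 2) After replacing the parameter by a suitable polynomial in it, we may assume that the circuits have size $2^kN^{O(1)}$. Let
$$B=\{X\,0\,1^{2^{k(X)}}:X\in Q\}.$$
Then $B$ belongs to NP, and by assumption its complement belongs to NP/poly. A nondeterministic circuit can guess and verify the answer of each $B$-gate, so NP$^B$/poly $=$ NP/poly.

The problem $Q$ is tame relative to $B$, since one padded query decides it. Take the oracle $V$ from the proof of Theorem 3, with $\mathcal L$ the family of decidable languages. The equivalence in Lemma 10 gives certificates of $O(k+\log N)$ bits, checked by a single query to $V$ and without access to $B$. Every decidable language in NP$^V$/poly belongs to NP$^B$/poly, and hence to NP/poly.

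(2 $\Rightarrow$ 1) Suppose that the certificates have $g(k)+O(\log N)$ bits for a polynomial $g$. The language
$$\{X\,0\,1^{2^{g(k(X))}}:X\text{ is a no-instance of }Q\}$$
is decidable. It belongs to P$^V$, because the padding leaves enough time to try all certificates. Hence it belongs to NP/poly. Fixing the padding in its circuits gives the circuits required in statement 1. ∎

## 7 Conclusion

For conjunctions, the line between constructive and non-constructive certificates is exactly where the known methods stop. Certificates that reveal witnesses would collapse the polynomial hierarchy [8, 9]. Certificates that only establish their existence have no such black-box or relativizing consequence. This applies to every problem in NP with a single-exponential parameterized algorithm, so choosing a different source problem for the hardness framework will not help.

Our theorem does not preserve hypotheses that bound time and space simultaneously, and these remain a possible basis for lower bounds. For instance, a polynomial certificate for 3-Coloring parameterized by pathwidth would give an algorithm running in time $2^{\mathrm{poly}(\mathrm{pw})}N^{O(1)}$ and polynomial space, which is believed not to exist (see [17]). This argument says nothing about AND-3SAT$[k]$, where exhaustive search already uses little space. Is there a natural hypothesis that excludes short certificates for conjunctions?

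Two technical questions also remain. Does Theorem 3 hold when the circuits may query a low-degree extension of the verifier? Is there a similar obstacle to ruling out polynomial Turing kernels under NP $\not\subseteq$ coNP/poly? The second question needs a new idea, because a Turing kernel also gives reliable negative answers.
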